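\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\orb{\mathrm{orb}}
\def\id{\mathrm{id}}

\begin{document}

\title{The Ingram Conjecture for multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{inverse limit space, Ingram Conjecture, multimodal map, shift equivalence, rigidity}

\begin{abstract}
We classify up to homeomorphism the inverse limits of interval maps of constant slope, with any finite number of turning points, which consist of a mixing core and one or two rays. Apart from an exceptional family with Knaster cores, two such spaces are homeomorphic if and only if some iterates of the bonding maps are shift equivalent. Nothing is assumed about the critical orbits. For piecewise monotone locally eventually onto maps we obtain the same classification with respect to homeomorphisms which take a periodic point to a periodic point. As a consequence, topological entropy divided by the number of infinite critical grand orbits is an invariant of the space. For one turning point this is the Ingram Conjecture.
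\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inverse limits of one-dimensional maps have served as models of attractors since the work of Williams \cite{W1,W2}. By \cite{BM}, the inverse limit $X_f=\underleftarrow{\lim}\{I,f\}$ of any interval map is an attractor of a planar homeomorphism which acts on it as the natural extension $\hat f$. The central question about these continua is how much of the dynamics of $f$ is determined by the topology of $X_f$. For the tent maps $T_s(x)=\min\{sx,s(1-x)\}$, the {\em Ingram Conjecture} asserted that $X_{T_s}$ determines the slope $s\in[1,2]$. It was proved by Kailhofer \cite{K} for a periodic critical point, by \v Stimac \cite{St} for a finite critical orbit, by Raines and \v Stimac \cite{RS} for a non-recurrent critical point, and in general by Barge, Bruin and \v Stimac \cite{BBS}.

Anu\v si\'c and \v Cin\v c \cite{AC} showed that the local theory of unimodal inverse limits, which concerns endpoints and folding points, extends to all piecewise monotone maps that are {\em locally eventually onto (leo)}, meaning that every interval is eventually mapped onto the whole domain. Much less is known about the global classification. When the critical orbits are finite there are algebraic invariants \cite{BD,BJV}. For the closely related one-dimensional substitution tiling spaces, Barge and Swanson \cite{BSw} proved that homeomorphic spaces carry conjugate powers of the inflation. We know of no classification for maps with several turning points and infinite critical orbits. In this paper we give one for the following class.

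\begin{definition}\label{def:tent}
A continuous surjection $f\colon I\to I$ of a compact interval is a {\em multimodal tent map} of slope $s>1$ if it is piecewise linear, with finitely many pieces of slope $\pm s$, and there is an interval $I'\subset I$, the {\em core}, such that $f(I')=I'$, $f|_{I'}$ is leo, and every point of $I\setminus I'$ has exactly one preimage. We say that $f$ {\em has a ray} if $I'\neq I$. We call $f$ {\em exceptional} if all turning points of $f|_{I'}$ are preperiodic and $X'_f=\underleftarrow{\lim}\{I',f\}$ is a Knaster continuum.
\end{definition}

For $\sqrt2<s<2$, the restriction of $T_s$ to $[0,s/2]$ is such a map with a ray, and it has the same inverse limit as $T_s$. By Parry's theorem \cite{P}, every piecewise monotone leo map is conjugate to a multimodal tent map without a ray. If such a map does not fix the left endpoint of its domain, we can attach a ray by continuing its graph to the left, with slope $s$, as far as the diagonal.

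In this generality $X_f$ cannot determine $f$, or even its slope. The maps $f$ and $f^2$ have homeomorphic inverse limits, and so do any two compositions $Q\circ P$ and $P\circ Q$. Following \cite{W2}, we call $f$ and $g$ {\em shift equivalent} if there are continuous maps $P,Q$ and $K\in\N$ such that
$$P\circ f=g\circ P,\qquad Q\circ g=f\circ Q,\qquad Q\circ P=f^K,\qquad P\circ Q=g^K.$$
We prove that iteration and shift equivalence account for all the ambiguity.

\smallskip
{\bf (1) Inverse limits with a ray.} The proof in \cite{BBS} takes place on the ray which compactifies on the core of $X_{T_s}$. In the presence of such a ray we obtain a complete classification.

\smallskip
{\bf Theorem~\ref{thm:ray}.} {\em Let $f$ and $g$ be non-exceptional multimodal tent maps, and assume that $f$ has a ray. The following are equivalent:
\begin{itemize}
\item[(a)] $X_f$ and $X_g$ are homeomorphic;
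\item[(b)] $\hat f^{a}$ and $\hat g^{b}$ are topologically conjugate for some $a,b\in\N$;
\item[(c)] $f^a$ and $g^b$ are shift equivalent for some $a,b\in\N$.
\end{itemize}}

\smallskip
{\bf (2) Locally eventually onto maps.} For cores of tent maps, the arc-component of a fixed point takes over the role of the ray in \cite{BS,ABC}. Any periodic point can play this role, for any number of turning points.

\smallskip
{\bf Theorem~\ref{thm:leo}.} {\em For non-exceptional piecewise monotone leo maps $f$ and $g$, conditions {\rm (b)} and {\rm (c)} are equivalent to
\begin{itemize}
\item[(a$'$)] some homeomorphism $X_f\to X_g$ maps the arc-component of a periodic point of $\hat f$ onto the arc-component of a periodic point of $\hat g$.
\end{itemize}}

\smallskip
Exceptional maps must be left out here, see Remark~\ref{rem:sharp}. We make no claim about homeomorphisms which violate (a$'$), and so we do not address the Core Ingram Conjecture in general.

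\smallskip
{\bf (3) Entropy per critical orbit.} A multimodal tent map of slope $s$ has topological entropy $\log s$. Let $\kappa(f)$ be the number of grand orbits of $f$ which contain a turning point and no periodic point.

\smallskip
{\bf Corollary~\ref{cor:entropy}.} {\em Let $f$ and $g$, of slopes $s$ and $\tilde s$, satisfy the equivalent conditions of Theorem~\ref{thm:ray} or Theorem~\ref{thm:leo}. Then $\log s/\log\tilde s$ is rational, and $\kappa(g)\log s=\kappa(f)\log\tilde s$.}

\smallskip
Thus, among maps with a ray and a given number of turning points with infinite, pairwise disjoint orbits, different slopes give non-homeomorphic inverse limits. With one turning point we get a new proof of the Ingram Conjecture for slopes above $\sqrt2$ and infinite critical orbit, which is the main case of \cite{BBS}.

Our starting point comes from \cite{BBS}: a homeomorphism turns the exact symmetries of the folding pattern of $X_f$ into approximate symmetries of that of $X_g$, and these can be studied by induction on the iterate. Instead of following particular symmetric arcs, we determine all approximate symmetries of high iterates of $g$, allowing arbitrary reparametrizations. The result, Theorem~\ref{thm:exact}, is a non-Markov counterpart of the recognizability theorems of Moss\'e \cite{Mo} and Solomyak \cite{So}. We apply it after rescaling the homeomorphism by the two natural extensions, an idea which goes back at least to Marcus \cite{Ma}.

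The paper is organized as follows. Section~\ref{sec:prel} contains preliminaries. In Section~\ref{sec:sym} we show that a leo map has only finitely many symmetries of a given size. In Section~\ref{sec:approx} we show that approximate symmetries are close to these, and in Section~\ref{sec:limits} that their limits are exact. Section~\ref{sec:length} describes how a homeomorphism distorts arc length. The results above are proved in Section~\ref{sec:class}.

\section{Preliminaries and notation}\label{sec:prel}

We write $\N_0=\N\cup\{0\}$, denote Lebesgue measure by $|\cdot|$, and often omit the sign $\circ$. Intervals are non-degenerate. A {\em lap} of a piecewise monotone function is a maximal interval of monotonicity, and a {\em turning point} is a common endpoint of two laps. The set of turning points of $f$ is $C$, and $\orb(C)=\bigcup_{n\ge0}f^n(C)$. A point is {\em precritical} if its orbit meets $C$, and {\em preperiodic} if its orbit is finite. Points $x,y$ are in the same {\em grand orbit} if $f^m(x)=f^n(y)$ for some $m,n$.

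The space $X_f$ consists of the sequences $(x_0,x_1,\ldots)$ with $f(x_{i+1})=x_i$. Its coordinate projections are $\pi_i$, and $\hat f(x_0,x_1,\ldots)=(f(x_0),x_0,\ldots)$. A {\em Knaster continuum} is the inverse limit of an open, non-injective interval map. We identify $X_{f^a}$ with $X_f$. Iterates of a multimodal tent map are again such maps, and they are exceptional exactly when the map is.

A {\em path} is a piecewise linear function $x\colon W\to I$ on a compact interval, with finitely many laps and constant absolute slope, its {\em speed}. We call the turning points of a path its {\em corners}. A corner of $x$ is a corner of every $f^nx$. For the rest of this section $f$ is a multimodal tent map.

\begin{observation}\label{obs:core}
No turning point is mapped outside $I'$, since nearby values would have two preimages. Hence $f$ permutes the endpoints of $I$ which lie outside $I'$, and $f^{-n}(I\setminus I')$ consists of intervals of length $O(s^{-n})$ at these endpoints. All other points eventually enter $I'$. So for every $\delta>0$ there is $N$ such that $f^N(J)\supset I'$ for all intervals $J$ with $|J|\ge\delta$. It follows that a subcontinuum $A\subset X_f$ either contains $X'_f$ or satisfies $|\pi_n(A)|\to0$; compare \cite[Observation 4.6]{AC}. In particular $X'_f$ is indecomposable, and every arc satisfies the second alternative.
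\end{observation}

\begin{lemma}\label{lem:laps}
If $s\ge4$, there is $B_f>0$ such that for every path $x\colon W\to I$ of speed one with $L$ laps, $f^nx$ has at most $2^nL+B_fs^n|W|$ laps.
\end{lemma}
\begin{proof}
Let $1/B_f$ be the length of the shortest lap of $f$. A lap of $f^nx$ whose image has length $\ell$ splits into at most $B_f\ell+2$ laps of $f^{n+1}x$. So the lap numbers satisfy $L_{n+1}\le2L_n+B_fs^n|W|$.
\end{proof}

\begin{proposition}[\cite{LY,HK}]\label{prop:mixing}
There is a probability measure $\mu$ on $I$ such that $|W|^{-1}\int_W w(f^nx(t))\,dt\to\int w\,d\mu$ for every path $x\colon W\to I$ and every step function $w$.
\end{proposition}

For leo maps this is the convergence of the iterates of the transfer operator to the invariant density. The general case follows because almost every point enters the core.

We now parametrize the arc-component of a periodic point $p$. Replace $f$ by $f^{2m}$, where $m$ is the period of $p$. Let $\Lambda=\R$ if $p$ is an interior point of $I$ and not a turning point, and $\Lambda=[0,\infty)$ otherwise. For a suitable sign, $f(p\pm t)=p\pm st$ for all $t\in\Lambda$ near $0$. Put
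$$F(t)=f^n(p\pm s^{-n}t)\ \text{ for large }n,\qquad \iota(t)=\big(F(t),F(t/s),F(t/s^2),\ldots\big).$$
On compact intervals $F$ is a path of speed one, and $F(st)=f(F(t))$. The map $\iota$ is a continuous bijection from $\Lambda$ onto the set of backward orbits converging to $p$, which we call the {\em leaf} of $p$.

\begin{lemma}\label{lem:leaf}
The leaf is the arc-component of $(p,p,\ldots)$, and every arc in it is the $\iota$-image of a compact interval. The set $X_f\setminus X'_f$ is the union of the leaves of the endpoints of $I$ outside $I'$. It consists precisely of the points with a neighbourhood homeomorphic to an interval.
\end{lemma}
\begin{proof}
If an arc $A$ meets the leaf, then $\pi_n(A)$ shrinks to $p$ by Observation~\ref{obs:core}. So $A$ lies in the image of a compact interval, on which $\iota$ is an embedding. The description of $X_f\setminus X'_f$ also follows from Observation~\ref{obs:core}. The open sets $\pi_n^{-1}(I\setminus I')$ cover it and are homeomorphic to $I\setminus I'$. No point of $X'_f$ has a neighbourhood homeomorphic to an interval, because arcs in an indecomposable continuum are nowhere dense.
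\end{proof}

\section{Symmetries of interval maps}\label{sec:sym}

In Sections~\ref{sec:sym}--\ref{sec:limits}, $f$ is a non-exceptional leo map of $I=[0,1]$ with slopes $\pm s$. In this section we study isometries between subintervals of $I$ which leave high iterates of $f$ invariant, either everywhere or off a very small set.

\begin{definition}
A {\em transition} is a homeomorphism $\psi\colon J\to\psi(J)$ between compact subintervals of $I$. Its {\em size} is $\max\{|J|,|\psi(J)|\}$. If $f^k$ is monotone on an interval $V\subset J$ and on $\psi(V)$, then $f^k\psi(f^k|_V)^{-1}$ is a {\em descendant} of $\psi$ at time $k$. An isometric transition $\tau$ is called a {\em segment}, and we use the same letter for the isometry of $\R$ which extends it. Put
$$U_k(\tau)=\{x\in J: f^k(\tau x)\neq f^k(x)\}.$$
We call $\tau$ {\em exact} if $U_k(\tau)=\emptyset$ for some $k$, and {\em thin} if $|U_k(\tau)|=O(\theta^k)$ for some $\theta<1$.
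\end{definition}

Both classes are closed under restriction, inversion, composition and taking descendants. A segment belongs to a class if its domain is covered by finitely many intervals on which it does.

\begin{proposition}\label{prop:discrete}
Let $\delta>0$.
\begin{itemize}
\item[(a)] If some turning point is not preperiodic, then only finitely many isometries of $\R$ have a thin restriction to an interval of length $\delta$.
\item[(b)] If $X_f$ is not a Knaster continuum, then only finitely many isometries of $\R$ have an exact restriction to an interval of length $\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume that infinitely many isometries have a thin restriction to an interval of length $\delta$. We show that every turning point is preperiodic, and that $X_f$ is a Knaster continuum if these restrictions are exact.

{\em A small period.} Choose among these isometries a convergent sequence of distinct $\tau_j$ with the same orientation, all thin on one interval. Then $\tau_{j+1}^{-1}\tau_j$ is a non-trivial translation which tends to the identity. So there are an interval $J$ and positive numbers $\eta_j\to0$ such that translation by $\eta_j$ is thin on $J\cap(J-\eta_j)$.

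Take $N$ with $f^N(J)=I$. A path which goes from below a value to above it passes through that value monotonically somewhere. Hence the images of the laps of $f^N|_J$ have interiors, relative to $I$, which cover $I$. If $\eta=s^N\eta_j$ is below the Lebesgue number of this cover, then translation by $\eta$ on $I\cap(I-\eta)$ is a finite union of descendants of the translations by $\pm\eta_j$, so it is thin. Fix such an $\eta$, less than a third of the shortest lap of $f$, and let $\theta\in(0,1)$ be a corresponding rate of decay.

Let $\Phi_k$ be the $\eta$-periodic function on $\R$ which agrees with $f^k$ on $[0,\eta)$. For two sequences of functions, write $u_k\approx v_k$ on a bounded interval if they differ there on a set of measure $O(\theta^k)$. Then $\Phi_k\approx f^k$ on $I$. For a lap $L$ of $f$, let $A_L$ be the affine extension of $f|_L$. We have $\Phi_{k+1}\approx\Phi_kA_L$ on $L$, and $\Phi_kA_L$ has period $\eta/s$. So $\Phi_{k+1}(\cdot+\eta/s)\approx\Phi_{k+1}$ on an interval of length $\eta$, and hence on every bounded interval. Translating by multiples of $\eta/s$, we obtain
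\begin{equation}\label{eq:Phi}
\Phi_{k+1}\approx\Phi_kA_L\quad\text{on every bounded interval, for every lap }L.
\end{equation}

{\em Proof of} (a). Let $c\in C$, let $R_n$ be the reflection of $\R$ in $f^n(c)$, and let $e_k(n)$ be the measure of the $\eta$-periodic set $\{\Phi_kR_n\neq\Phi_k\}$ in one period. The laps $L,L'$ adjacent to $c$ satisfy $A_{L'}=R_1A_L$, so $e_k(1)=O(\theta^k)$ by \eqref{eq:Phi}.

Choose $m\in\N$ with $\theta sm<\lfloor sm\rfloor$. If $f^n(c)\in L$, then $R_{n+1}A_L=A_LR_n$. The intervals $R_n([0,m\eta])$ all lie in one bounded interval. So by \eqref{eq:Phi} there is $D$, independent of $n$ and $k$, such that
$$\Phi_k(A_Lx)=\Phi_{k+1}(x)\quad\text{and}\quad\Phi_k(R_{n+1}A_Lx)=\Phi_{k+1}(R_nx)$$
for all $x\in[0,m\eta]$ outside a set of measure $D\theta^k$. Since $A_L([0,m\eta])$ contains $\lfloor sm\rfloor$ periods,
$$\lfloor sm\rfloor\, e_k(n+1)\le sm\,e_{k+1}(n)+sD\theta^k.$$
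By the choice of $m$ and induction on $n$, there is $D'$ such that $e_k(n)\le D'\theta^k$ for all $n\ge1$ and all $k$. Fix $k$ with $D'\theta^k<\eta$. Then every $R_n$ satisfies $\Phi_kR_n=\Phi_k$ on a subset of $[0,\eta]$ of positive measure. On a bounded interval $\Phi_k$ has finitely many affine pieces, none of them constant. This leaves finitely many possibilities for $R_n$, so $c$ is preperiodic.

{\em Proof of} (b). Now translation by $\eta$ is exact. So there is $n$ such that, for $k\ge n$, $\Phi_k$ is a continuous extension of $f^k$ and \eqref{eq:Phi} is an identity on $\R$. Let $\Gamma$ be the discrete group of isometries of $\R$ which preserve $\Phi_n$. It contains every $A_{L'}A_L^{-1}$, so it is infinite dihedral. It preserves $f\Phi_n=\Phi_{n+1}=\Phi_nA_L$, so $A_L\Gamma A_L^{-1}\subset\Gamma$. Therefore all the $A_L$ induce the same map $T$ of the arc $\R/\Gamma$. This map is open and has slopes $\pm s$.

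Let $Z\colon I\to\R/\Gamma$ be the quotient map, which is onto. Then $Zf=TZ$, and $f^n=QZ$ for a continuous $Q\colon\R/\Gamma\to I$. From $QTZ=f^{n+1}=fQZ$ and $ZQZ=T^nZ$ we get $QT=fQ$ and $ZQ=T^n$. So $f$ is shift equivalent to $T$, and $X_f$ is homeomorphic to the Knaster continuum $X_T$.
\end{proof}

\section{Approximate symmetries}\label{sec:approx}

In this section and the next we assume that $s\ge100$. This can be arranged by passing to an iterate, which does not affect Theorem~\ref{thm:exact}.

\begin{definition}
A transition $\psi\colon J\to I$ is an {\em $(n,\eps)$-symmetry} if $|f^n\psi-f^n|\le\eps$ on $J$. The {\em distortion} of a transition is the maximum of $\big||\psi a-\psi b|-|a-b|\big|$ over $a,b\in J$.
\end{definition}

A descendant at time $k\le n$ of an $(n,\eps)$-symmetry is an $(n-k,\eps)$-symmetry. The distortion is the oscillation of $\psi-\id$ or of $\psi+\id$, according to the orientation of $\psi$, so it is subadditive over partitions of $J$. The point of the next proposition is that $\eps$ does not depend on $n$.

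\begin{proposition}\label{prop:rec}
For every $\delta>0$ there is a finite set $\cL(\delta)$ of isometries of $\R$, containing the identity, with the following property. For every $\eta>0$ there is $\eps>0$ such that, for all $n\in\N_0$, every $(n,\eps)$-symmetry $\psi\colon J\to I$ of size at least $\delta$ is $\eta$-close on $J$ to some $\tau\in\cL(\delta)$ which is exact on a subinterval of $J$.
\end{proposition}

We may assume that $\delta$ is less than the length of every lap of $f$, and that $\eta\le\delta/8$. Let $\cL(\delta)$ be the set of isometries with a thin restriction to an interval of length $\delta/4$. If all turning points are preperiodic, we require the restriction to be exact. This set is finite by Proposition~\ref{prop:discrete}.

Let $J^-$ denote $J$ with an interval of length $\delta/4$ removed from each end. If $\psi$ has size at least $\delta$ and is $\delta/8$-close to an isometry, then the two have the same orientation and $|J^-|\ge\delta/4$.

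\begin{lemma}\label{lem:base}
For all $n_0$ and $\eta>0$ there is $\eps>0$ such that every $(n,\eps)$-symmetry $\psi\colon J\to I$ with $n\le n_0$ and size at least $\delta$ is $\eta$-close to an isometry which is exact on $J^-$.
\end{lemma}
\begin{proof}
Fix $n$ and let $\eps\to0$. Along a subsequence, the graphs of any such symmetries converge to a monotone arc $(x(t),y(t))$ with $f^nx(t)=f^ny(t)$. On any subarc, the variations of $f^nx$ and $f^ny$ are $s^n$ times the increments of $x$ and $y$. So the arc is the graph of an exact segment, and its domain eventually contains $J^-$.
\end{proof}

\begin{lemma}\label{lem:nonthin}
Assume that some turning point is not preperiodic. A segment which is not thin has a descendant at some time $k\ge1$ whose domain has length $2\delta$ and whose restriction to the middle half of this domain is not thin.
\end{lemma}
\begin{proof}
Let $\tau\colon J\to I$ be a segment with no such descendant. For $k\ge1$, call $x$ {\em $k$-free} if the interval of radius $\delta s^{-k}$ about $x$ lies in $J$, and $f^k$ and $f^k\tau$ are monotone on it. The corresponding descendant is thin within distance $\delta/2$ of $f^k(x)$. Its restriction to distance $\delta/4$ is therefore a restriction of one of finitely many thin segments, namely elements of $\cL(\delta)$ on intervals with endpoints in $(\delta/4)\Z$. So all these restrictions satisfy $|U_m|\le A\theta^m$ with the same $A$ and $\theta<1$.

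Let $E_k$ be the set of points of $J$ which are not $i$-free for any $1\le i\le k$. Cover $E_0=J$ by $M$ subintervals of length at most $\delta$. We claim that $E_k$ is covered by $6^kM$ subintervals of $J$ of length at most $\delta s^{-k}$ on which $f^k$ and $f^k\tau$ are monotone. Indeed, such an interval splits into at most three parts on which $f^{k+1}$ and $f^{k+1}\tau$ are monotone. A point at distance at least $\delta s^{-k-1}$ from both ends of its part is $(k+1)$-free. The claim follows by induction.

Consequently $E_{k-1}\setminus E_k$ is covered by $5s\cdot6^{k-1}M$ intervals of radius $\delta s^{-k}/4$ centred at $k$-free points. Thus
$$|U_m(\tau)|\le M\delta(6/s)^{\lfloor m/2\rfloor}+\sum_{1\le k\le m/2}5AM(6/s)^{k-1}\theta^{m-k},$$
and $\tau$ is thin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
By Lemma~\ref{lem:base} it suffices to consider large $n$.

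{\em Case 1: all turning points are preperiodic.} Let $r>0$ be less than the distance between any two points of $\orb(C)$, and let $\eps<r/10$. The values of $f^n$ at consecutive turning points differ by more than $r$. Let $a_1<\dots<a_m$ be the turning points of $f^n$ in $J$.

For $1<i<m$, the function $f^n\psi$ has a local extremum within $3\eps s^{-n}$ of $a_i$, of the same type as that of $f^n$ at $a_i$. Its value lies in $\orb(C)$ and is $\eps$-close to $f^n(a_i)$, so it equals $f^n(a_i)$. Between two consecutive such extrema $f^n\psi$ backtracks by at most $5\eps<r$, so it is monotone. Hence there is an isometry $\tau$ which matches the corresponding laps, and $f^n\tau=f^n$ on $[a_2,a_{m-1}]$. The two remaining parts of $J$ contain boundedly many laps of $f^n$. By the same bound on backtracking, so do their images under $\psi$. Thus $|\psi-\tau|=O(s^{-n})$ on $J$, and for large $n$ the isometry $\tau$ is exact on $J^-$.

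{\em Case 2: some turning point is not preperiodic.} We find $\eps>0$ such that the following statement, which implies the proposition, holds for all $n$.
\begin{itemize}
\item[$(S_n)$] For every $(n,\eps)$-symmetry $\psi\colon J\to I$ of size at least $\delta$ there is an isometry $\tau$, thin on $J^-$, with $|\psi-\tau|\le\frac\delta8s^{-n/2}$ on $J$.
\end{itemize}
Below we choose an integer $n_0$ which depends only on $f$ and $\delta$. Then we choose $\eps$ by Lemma~\ref{lem:base}, so that $(S_n)$ holds for $n\le n_0$. Let $n>n_0$ and assume $(S_m)$ for all $m<n$.

The domain of a transition of size at most $\delta$ splits into at most three intervals which give descendants at time $1$. Since $3\le\sqrt s$, induction on $m$ shows that
\begin{equation}\label{eq:dist}
\text{for $m<n$, every $(m,\eps)$-symmetry has distortion at most }\delta s^{-m/2}.
\end{equation}
Here the symmetries of size at least $\delta$ are covered directly by $(S_m)$.

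Let $M=\lceil2/\delta\rceil$, fix $T$ with $3^TMs^{-T/2}\le1/10$, and let $n_0\ge T$. Let $\psi$ be as in $(S_n)$. Cut $J$ into at most $M$ pieces on which $\psi$ has size at most $\delta$, and split each of them according to its descendants at time $1$. We {\em stop} a piece if its descendant has size at least $\delta$, and otherwise split it again, up to time $T$. This partitions $J$ into at most $3^TM$ pieces. The pieces which are never stopped have total size at most $3^TM\delta s^{-T}<\delta$, so some piece is stopped.

On a piece stopped at time $k$, the statement $(S_{n-k})$ shows that $\psi$ is within $s^{-k}\frac\delta8s^{-(n-k)/2}\le\frac\delta{80}s^{-n/2}$ of an isometry with the same orientation. This isometry is the pull-back of an element of $\cL(\delta)$ by two branches of $f^k$, $k\le T$, so it belongs to a fixed finite set $\cL'$. On each of the other pieces the distortion of $\psi$ is at most $\delta s^{-T/2}s^{-n/2}$, by \eqref{eq:dist}. So $\psi$ has distortion at most $3^TM\delta s^{-n/2}$. If $n_0$ is large, the isometries attached to the stopped pieces must therefore all be one and the same $\tau\in\cL'$. Only the pieces which are never stopped add to the error, and we get
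$$|\psi-\tau|\le\Big(\frac\delta{80}+3^TM\delta s^{-T/2}\Big)s^{-n/2}\le\frac\delta8s^{-n/2}\quad\text{on }J.$$

It remains to show that $\tau$ is thin on $J^-$. Let $J^*$ be the smallest interval with endpoints in $(\delta/16)\Z$ which contains $J^-$. Then $J^*\subset J$ and $\tau(J^*)\subset\psi(J)$. There are finitely many possibilities for the segment $\tau|_{J^*}$. For each one which is not thin, fix in advance a descendant $\tau'$ and its time $k$, as in Lemma~\ref{lem:nonthin}.

Suppose that $\tau|_{J^*}$ is not thin. If $n_0$ is large, then $\psi$ has a descendant $\psi'$ at time $k$, defined on the domain of $\tau'$ shortened by $\delta/4$ at each end, with $|\psi'-\tau'|\le s^k\frac\delta8s^{-n/2}$. By $(S_{n-k})$, $\psi'$ is within $\frac\delta8s^{-(n-k)/2}$ of some $\tau''\in\cL(\delta)$ which is thin on the middle half of the domain of $\tau'$. The set $\cL(\delta)$ is finite and there are finitely many pairs $(\tau',k)$, so $\tau''=\tau'$ if $n_0$ is large. This contradicts the choice of $\tau'$.
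\end{proof}

\section{Limits of approximate symmetries}\label{sec:limits}

Thin segments need not be exact, so Proposition~\ref{prop:rec} is not yet enough for a classification. In this section we remove the residual set, up to and including the endpoints of the domain.

\begin{theorem}\label{thm:exact}
Let $f$ be a non-exceptional leo map of constant slope, and let $x,y\colon W\to I$ be paths of the same speed. Suppose that there are $n_j\to\infty$, $\eps_j\to0$ and increasing homeomorphisms $\psi_j$ of $\R$, converging uniformly to the identity, such that
$$|f^{n_j}x(t)-f^{n_j}y(\psi_jt)|\le\eps_j\quad\text{whenever }t,\psi_jt\in W.$$
Then $f^Kx=f^Ky$ on $W$ for some $K$.
\end{theorem}

The hypothesis passes to subintervals of $W$. So we may assume that $x$ and $y$ have no corners. After a change of parameter, $x$ is the identity on an interval $J\subset I$ and $y$ is a segment $\tau$. We write $x_k=f^k|_J$ and $y_k=f^k\tau$. Suppose that $x_k$ is monotone on an interval $V\subset J$, that $y_k$ is monotone on $\psi_j(V)\subset J$, and that $k\le n_j$. Then $y_k\psi_j(x_k|_V)^{-1}$ is an $(n_j-k,\eps_j)$-symmetry, which we call {\em induced} by $\psi_j$.

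\begin{observation}\label{obs:long}
On compact subsets of the interior of its domain, every descendant of $\tau$ is a uniform limit of induced symmetries. By Proposition~\ref{prop:rec}, every descendant whose domain is longer than $\delta$ therefore belongs to $\cL(\delta)$, and $\tau$ is exact on some subinterval of $J$.
\end{observation}

\begin{lemma}\label{lem:descent}
Let $b\in J$ and $\rho>0$, and let $W_k$ be the closed interval of length $\rho s^{-k}$ adjacent to $b$ on a fixed side. Suppose that for all $k\ge k_0$ we have $W_k\subset J$, and each of $x_k,y_k$ has at most one corner in the interior of $W_k$. Then $x_k=y_k$ on a subinterval of $W_k$, for infinitely many $k$.
\end{lemma}
\begin{proof}
Let $\delta=\rho/10$. Choose $\eta>0$ with $7s\eta<\delta$, so small that distinct elements of $\cL(\delta)$ differ by more than $8s\eta$ somewhere on every interval of length $\delta$. Take $j$ so large that $n_j\ge k_0$, $\eps_j\le\eta$, $|\psi_j-\id|\le\eta s^{-k_0}$, and Proposition~\ref{prop:rec} holds with $\eps_j$ for both pairs $(\delta,\eta)$ and $(\eta,\eta)$. The second pair ensures that all induced symmetries have distortion at most $2\eta$.

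Write $\psi=\psi_j$ and $W_k'=W_k\cap\psi^{-1}(W_k)$. We prove by induction, for $k_0\le k\le n_j$, that
\begin{equation}\label{eq:pinned}
W_k'\neq\emptyset\quad\text{and}\quad|\psi-\id|\le7s\eta\,s^{-k}\ \text{ on }W_k'.
\end{equation}
This holds for $k_0$; assume it for $k$. Then $W'_k$ is obtained from $W_k$ by removing at most $7s\eta s^{-k}$ from each end. Choose an interval $V_0\subset W_k$ of length $|W_k|/3$ on which $x_k$ and $y_k$ are monotone, and let $V$ be its middle third. Then $V\subset W'_k$ and $\psi(V)\subset V_0$. The descendant $\tau'=y_k(x_k|_{V_0})^{-1}$ belongs to $\cL(\delta)$. The symmetry induced by $\psi$ on $V$ is within $7s\eta$ of $\tau'$, and within $\eta$ of some element of $\cL(\delta)$. That element must be $\tau'$, so $|\psi-\id|\le\eta s^{-k}$ on $V$.

The interval $W'_k$ splits into at most three intervals which carry induced symmetries. Hence $|\psi-\id|\le7\eta s^{-k}$ on all of $W'_k$. It follows that $W'_{k+1}\subset W'_k$ contains the midpoint of $W_{k+1}$, and \eqref{eq:pinned} holds for $k+1$.

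For $k=n_j$ we obtain $|x_k-y_k|\le\eps_j+\eta\le2\eta$ on $V$. So $\tau'$ is the identity, that is, $x_k=y_k$ on $V$.
\end{proof}

To apply this lemma we have to rule out reflections whose centres are folded at smaller and smaller scales. Such behaviour is related to the non-retractability studied in \cite[Appendix A]{AC}. Let $\delta_0$ be the length of the shortest lap of $f$.

\begin{lemma}\label{lem:loss}
There is $B_0$ such that every interval $U\subset I$ of length $e^{-\xi}<\delta_0$ contains an interval $V$ with $|V|\ge|U|e^{-B_0\sqrt\xi}$, on which some $f^m$, $m\ge1$, is monotone with $|f^m(V)|\ge\delta_0$.
\end{lemma}
\begin{proof}
Let $H_0=U$. While $|H_i|<\delta_0$, cut $H_i$ at the turning point in its interior, if there is one, discard the shorter part, and let $H_{i+1}$ be the image of the rest. Lengths at least double at each step, so this ends at a time $m\le2\xi+1$. Let $V\subset U$ be the interval mapped onto $H_m$. Then $|V|/|U|$ is the product of the fractions kept at the cuts, and each fraction is at least $1/2$.

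Apart from at most two cuts, the discarded part lies between a turning point $c'$ and an endpoint $f^n(c)$ created by a cut at $c$ made $n$ steps earlier. Call $(c,n,c')$ the {\em type} of the cut. The numbers $n$ add up to at most $2m$, so at most $2\sqrt m$ cuts have $n>\sqrt m$. The other cuts have at most $(\#C)^2\sqrt m$ types. Cuts of the same type discard the same length, while $|H_i|$ at least doubles at each step. So together they keep a fraction of at least $\prod_{i\ge1}(1-2^{-i})>1/4$. The estimate follows.
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $R$ be the reflection of $[u-r_0,u+r_0]\subset I$ in $u$. Suppose that, for every $\delta>0$, only finitely many isometries occur as descendants of $R$ of size at least $\delta$. Then $u$ is precritical or preperiodic.
\end{lemma}
\begin{proof}
Assume that $u$ is neither. Let $u_k=f^k(u)$, let $d_k>0$ be the distance from $u_k$ to $C$, and put $r_{k+1}=s\min\{r_k,d_k\}$. The reflection of $[u_k-r_k,u_k+r_k]$ in $u_k$ is a descendant of $R$. The points $u_k$ are distinct, so $r_k\to0$. Put $\xi_k=-\log r_k$, and call $k$ a {\em cut} if $d_k<r_k$. There are infinitely many cuts.

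{\em The sequence $\xi_k$ rises slowly.} Let $k$ be a large cut, and say that $c=u_k-d_k\in C$. Put $U=[c,u_k+r_k]$. For $z\in[c+2d_k,u_k+r_k]$ we have $f(2u_k-z)=f(z-2d_k)$. So the descendants, at positive times, of the translation by $-2d_k$ within $U$ are descendants of $R$. Take $V\subset U$ and $m$ from Lemma~\ref{lem:loss}. If $4d_k\le|V|$, then $R$ has a descendant of size at least $\delta_0/2$ which is a translation by $\pm2d_ks^m$. By the hypothesis, $d_ks^m$ is then bounded below, while $s^m|V|\le1$. In any case, $d_k/|V|$ is bounded below independently of $k$. Hence there is $B\ge1$ such that
\begin{equation}\label{eq:rise}
\xi_{k+1}\le\xi_k+B\sqrt{\xi_k}\quad\text{for all large }k.
\end{equation}

{\em Slow rise forces early returns.} Let $Y$ be large, and let $k$ be minimal with $\xi_{k+1}>Y$. Then $Y-B\sqrt Y\le\xi_k\le Y$. Since $\xi_{k+1}>\xi_k$, there is $c'\in C$ within $r_k/s$ of $u_k$. Let $i<k$ be the previous cut, $n=k-i$, and let $c\in C$ be at distance $d_i$ from $u_i$. Then $|f^n(c)-u_k|=s^nd_i=r_k$. Also $\xi_k=\xi_{i+1}-(n-1)\log s$, and $\xi_{i+1}\le Y$. So for every large $Y$ there is a triple $(c,n,c')$ whose {\em level} $\ell=-\log|f^n(c)-c'|$ satisfies
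$$|\ell-Y|\le2B\sqrt Y,\qquad\text{and}\qquad n\le2B\sqrt Y.$$

{\em There are too many such returns.} Let $Y$ run through $[Y_0,2Y_0]$ in steps of $10B\sqrt{Y_0}$. For large $Y_0$ we get at least $\sqrt{Y_0}/(10B)$ triples with $n\le3B\sqrt{Y_0}$. Their levels exceed $Y_0/2$ and differ pairwise by at least $4B\sqrt{Y_0}$. By the pigeonhole principle, two of them have the form $(c,n,c')$ and $(c,n',c'')$ with $0\le n'-n\le M$, where $M$ does not depend on $Y_0$. Then
$$|f^{n'-n}(c')-c''|\le(s^M+1)e^{-Y_0/2}.$$
The left side has finitely many possible values, so it vanishes for large $Y_0$. For large $Y_0$ the map $f^{n'-n}$ is also linear between $c'$ and $f^n(c)$. Thus $|f^{n'}(c)-c''|=s^{n'-n}|f^n(c)-c'|$, and the two levels differ by at most $M\log s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $O$ be the set of points with a neighbourhood in $J$ on which $x_k=y_k$ for some $k$. It is open in $J$, and non-empty by Observation~\ref{obs:long}. By compactness it suffices to show that $O=J$.

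Let $E_0$ consist of $C$ and the points of $\orb(C)$ which have the same image as another point of $\orb(C)$. If we add the critical orbits one at a time, each of them joins the previous ones or closes up at most once, so $E_0$ is finite. An infinite orbit visits $E_0$ only finitely often. Hence the set $E$ of points of $\orb(C)$ whose orbit meets $E_0$ is finite.

{\em Claim 1. Let $t$ be an interior point of $J$ such that $x_k=y_k$ on one side of $t$ but not on a neighbourhood of $t$. Then $u=x_k(t)$ is a precritical point of $E$, and $t\in O$.}

Exactly one of $x_k,y_k$ has a corner at $t$, so $u\in\orb(C)$. On the other side of $t$, the paths leave $u$ in opposite directions. So the reflection of a small interval $[u-r_0,u+r_0]$ in $u$ consists of a descendant of $\tau$ and its inverse. By Observation~\ref{obs:long} and Lemma~\ref{lem:mirror}, $u$ is precritical or preperiodic.

Suppose that $u$ is not precritical. Then its orbit is finite and stays away from $C$. For small $\rho$ and all $i\ge k$, the paths $x_i$ and $y_i$ therefore have no corners on the interval of length $\rho s^{-i}$ on that side of $t$, and they move in opposite directions there. This contradicts Lemma~\ref{lem:descent}. So $u$ is precritical. Then some iterate of $f$ is symmetric about $u$, which gives $t\in O$.

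{\em Claim 2. If $t\in O$ is a corner of $x_k$, and $x_k$ and $y_k$ agree on no neighbourhood of $t$, then $x_k(t)\in E$. The same holds for $y_k$.}

Let $m\ge k$ be the last time at which the paths agree on no neighbourhood of $t$. We have $x_k(t),x_m(t)\in\orb(C)$. Since $y_{m+1}=x_{m+1}$ near $t$, the path $y_{m+1}$ has a corner at $t$, and so $y_m(t)\in\orb(C)$. If $x_m(t)\neq y_m(t)$, these are two points of $\orb(C)$ with the same image. Otherwise $f$ is not injective near $x_m(t)$, so $x_m(t)\in C$. In both cases $x_m(t)\in E_0$, which proves the claim.

\smallskip
Suppose that $O\neq J$. Then some component of $O$ has an endpoint $b\notin O$, say its right endpoint. Choose $\rho$ less than the distance between any two points of $E$. Choose it also so small that, for every precritical $u\in E$, some iterate of $f$ takes equal values at any two points $u\pm v\in I$ with $v\le\rho$. Let $W_k=[b-\rho s^{-k},b]$, with $k$ so large that $W_k\setminus\{b\}\subset O$.

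For some such $k$ we have $x_k=y_k$ on a subinterval of $W_k$. Otherwise, by Claim 2, all corners of $x_k$ and $y_k$ inside $W_k$ would have values in $E$. By the choice of $\rho$ each path would have at most one corner there, and Lemma~\ref{lem:descent} would give a contradiction.

Let $t$ be the right endpoint of the last such subinterval, and suppose that $t<b$. By Claim 1, $u=x_k(t)$ is a precritical point of $E$. By Claim 2, the first corner of $x_k$ or $y_k$ in $(t,b)$ would have a value in $E\setminus\{u\}$ within $\rho$ of $u$, so there is no such corner. Thus $x_k$ and $y_k$ are mirror images about $u$ on $[t,b]$, and they agree there at a later time.

So in any case $x_m=y_m$ on a left neighbourhood of $b$, for some $m$. This gives $b\in O$, directly if $b$ is an endpoint of $J$, and by Claim 1 otherwise. This contradiction finishes the proof.
\end{proof}

\section{Homeomorphisms and arc length}\label{sec:length}

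Let $f\colon I\to I$ and $g\colon\tilde I\to\tilde I$ be multimodal tent maps of slopes $s$ and $\tilde s$, and let $h\colon X_f\to X_g$ be a homeomorphism. We assume that we are in one of two situations:
\begin{itemize}
\item[(i)] $f$ has a ray;
\item[(ii)] $f$ and $g$ are leo, and $h$ is as in (a$'$).
\end{itemize}
In situation (i), Lemma~\ref{lem:leaf} shows that $h$ maps the one or two leaves which form $X_f\setminus X'_f$ onto those which form $X_g\setminus X'_g$. In situation (ii), $h$ maps a leaf onto a leaf. We pass to iterates, so that these leaves are parametrized as in Section~\ref{sec:prel} and $s,\tilde s\ge4$.

Let $\Lambda$ be the parameter space of these leaves of $f$. It is a line, a half-line, or the disjoint union of two half-lines. Let $F,\iota$ be the associated maps, and define $\tilde\Lambda,G,\tilde\iota$ in the same way for $g$. Then
$$F(st)=fF(t),\qquad G(\tilde st)=gG(t),\qquad F(\Lambda)=I,\qquad G(\tilde\Lambda)=\tilde I.$$
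By Lemma~\ref{lem:leaf}, $h\iota=\tilde\iota\phi$ for a homeomorphism $\phi\colon\Lambda\to\tilde\Lambda$. Reversing the parametrization of a line if necessary, we identify $\tilde\Lambda$ with $\Lambda$ so that $\phi$ maps each component increasingly onto itself.

We show that $\phi$ is asymptotically linear. Arc length is not continuous under uniform approximation, so we use the {\em truncated variation} (see \cite{Lo}) of a continuous real function $\gamma$ on an interval:
$$V_\eps(\gamma)=\sup_{t_0<\dots<t_m}\ \sum_i\max\{|\gamma(t_{i+1})-\gamma(t_i)|-\eps,\,0\}.$$
It is invariant under reparametrization, and the following properties are immediate.
\begin{itemize}
\item[(V1)] If $|\gamma-\gamma'|\le\eta$, then $V_{\eps+2\eta}(\gamma)\le V_\eps(\gamma')$.
\item[(V2)] If the domain is cut into $m$ intervals, then $V_\eps(\gamma)$ exceeds the sum of the truncated variations on these by an amount in $[0,m\eps]$.
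\item[(V3)] If $\gamma$ has $m$ laps, then $V_\eps(\gamma)\ge V_0(\gamma)-m\eps$.
\end{itemize}

\begin{lemma}\label{lem:average}
Let $q\colon I\to\R$ be Lipschitz and $\eps>0$. For paths $x\colon W\to I$ of speed one, $V_\eps(qf^nx)/(s^n|W|)$ converges to a finite limit which does not depend on $x$.
\end{lemma}
\begin{proof}
Let $D$ be a Lipschitz constant of $q$. Cut $I$ into $M$ equal intervals $I_i$, fix $k$, and let $w$ be the step function equal to $V_\eps(qf^k|_{I_i})/(s^k|I_i|)$ on $I_i$. Then $0\le w\le D$, and by (V2) every interval $U\subset I$ satisfies
$$\Big|V_\eps(qf^k|_U)-s^k\int_Uw\Big|\le M\eps+2Ds^k|I|/M.$$
Apply this to the images of the laps of $f^nx$. By (V2) and Lemma~\ref{lem:laps}, as $n\to\infty$,
$$\bigg|\frac{V_\eps(qf^{n+k}x)}{s^{n+k}|W|}-\frac1{|W|}\int_Ww(f^nx)\bigg|\le(B_f+o(1))\Big(\frac{(M+1)\eps}{s^k}+\frac{2D|I|}M\Big).$$
The average on the left tends to $\int w\,d\mu$ by Proposition~\ref{prop:mixing}. The right side can be made arbitrarily small by choosing first $M$ and then $k$.
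\end{proof}

\begin{proposition}\label{prop:linear}
There is $\lambda\in(0,\infty)$ such that $s^{-n}\phi(s^nt)\to\lambda t$ locally uniformly on $\Lambda$.
\end{proposition}
\begin{proof}
Let $\eps>0$. By the Stone--Weierstrass theorem there are $m$ and a Lipschitz function $q$ with $|\pi_0h-q\pi_m|\le\eps$ on $X_f$. On the leaves this reads $|G\phi(t)-qF(t/s^m)|\le\eps$.

Fix $t\neq0$, let $W$ be the interval between $0$ and $t$, and let $\ell_n=|\phi(s^nW)|$. The function $\gamma_n=G\phi|_{s^nW}$ has variation $\ell_n$. By Lemma~\ref{lem:laps}, applied to the linear part of $G$ near $0$, it has at most $2B_g\ell_n$ laps for large $n$. So (V1) and (V3) give
$$(1-8B_g\eps)\ell_n\le V_{4\eps}(\gamma_n)\le V_{2\eps}(qf^{n-m}F|_W)\le\ell_n.$$
By Lemma~\ref{lem:average}, the third term divided by $s^n|t|$ has a finite limit which is independent of $t$. Letting $\eps\to0$, we see that $\ell_n/(s^n|t|)$ has a finite limit $\lambda$ which is independent of $t$. The same argument for $h^{-1}$ shows that $\phi^{-1}$ grows at most linearly, so $\lambda>0$. The convergence is locally uniform because $\phi$ is monotone.
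\end{proof}

\section{Classification of inverse limits}\label{sec:class}

We keep the setting of Section~\ref{sec:length} and assume that $f$ and $g$ are non-exceptional. The next lemma transfers the symmetries of $F$ to $G$.

\begin{lemma}\label{lem:transfer}
Let $n_j,m_j\to\infty$ with $s^{n_j}/\tilde s^{m_j}\to\theta\in(0,\infty)$, and put $\alpha=\lambda\theta$. Every point of $\Delta=\{(t,t'):F(t)=F(t')\}$ has a neighbourhood in $\Delta$ on which $g^KG(\alpha t)=g^KG(\alpha t')$, for some $K$.
\end{lemma}
\begin{proof}
Put $\phi_j(t)=\phi(s^{n_j}t)/\tilde s^{m_j}$. Then $\phi_j(t)\to\alpha t$ locally uniformly. If $(t,t')\in\Delta$, then $\iota(s^nt)$ and $\iota(s^nt')$ have the same first $n+1$ coordinates. Since $h$ is uniformly continuous, there are $\eps_j\to0$ such that
\begin{equation}\label{eq:close}
|g^{m_j}G(\phi_jt)-g^{m_j}G(\phi_jt')|\le\eps_j\quad\text{for all }(t,t')\in\Delta.
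\end{equation}

Near a point $(t_0,t_0')$, the set $\Delta$ consists of this point and at most four {\em branches} $(t_0+\sigma u,t_0'+\sigma'u)$, where $0\le u\le u_0$ and $\sigma,\sigma'\in\{-1,1\}$. Fix a branch and put $x(v)=G(\alpha t_0+\sigma v)$ and $y(v)=G(\alpha t'_0+\sigma'v)$. We claim that $g^Kx=g^Ky$ on some interval $[0,w]$, for some $K$.

In situation (i), if $t_0$ or $t'_0$ is an endpoint of $\Lambda$, then the branch lies on the diagonal and there is nothing to prove. Otherwise some iterate of $g$ maps $x$ and $y$, restricted to a small interval $[0,w]$ with $w<\alpha u_0$, into the core. We apply Theorem~\ref{thm:exact} to these images. Define $\psi_j$ by
$$\psi_j\big(\sigma(\phi_j(t_0+\sigma u)-\alpha t_0)\big)=\sigma'\big(\phi_j(t'_0+\sigma'u)-\alpha t'_0\big),\qquad0\le u\le u_0,$$
and extend it to $\R$ by translations. These maps are increasing and converge uniformly to the identity. Put $v_j=\sigma(\phi_j(t_0)-\alpha t_0)$. By \eqref{eq:close}, for large $j$ we have $|g^{m_j}x(v)-g^{m_j}y(\psi_jv)|\le\eps_j$ for $v_j\le v\le w$. So the hypothesis of Theorem~\ref{thm:exact} can only fail near the left endpoint of $[0,w]$. There are three cases.
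\begin{enumerate}
\item The branch extends within $\Delta$ to small negative $u$. Then we use the formula for $\psi_j$ for these $u$ too, and the estimate holds on all of $[0,w]$.
\item One of $t_0,t'_0$ is an endpoint of $\Lambda$. It is fixed by $\phi_j$, so $v_j=0$ or $\psi_j(v_j)=0$. The estimate then holds whenever $v,\psi_jv\in[0,w]$.
\item Otherwise one of $t_0,t'_0$ is a corner of $F$, say $t_0$. Both signs $\sigma$ then give branches. By case (1), applied to $(t_0+u,t_0-u)$, the two corresponding paths $x$ have the same image near $0$ under an iterate of $g$. So we are free to choose $\sigma$, and we choose it so that $v_j\le0$ for infinitely many $j$.
\end{enumerate}
This proves the claim, and with it the lemma at every point of $\Delta$ which has a branch. If $(t_0,t'_0)$ has none, then $F(t_0)$ is an interior point of $I$, and $F$ passes through it monotonically at some $t''$. The points $(t_0,t'')$ and $(t'',t'_0)$ have branches, and the lemma follows for $(t_0,t'_0)$.
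\end{proof}

\begin{theorem}\label{thm:ray}
Let $f$ and $g$ be non-exceptional multimodal tent maps, and assume that $f$ has a ray. Then conditions {\rm (a)}, {\rm (b)} and {\rm (c)} of Section~\ref{sec:intro} are equivalent.
\end{theorem}

\begin{theorem}\label{thm:leo}
Let $f$ and $g$ be non-exceptional piecewise monotone leo maps. Then conditions {\rm (a$'$)}, {\rm (b)} and {\rm (c)} of Section~\ref{sec:intro} are equivalent.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:ray} and~\ref{thm:leo}]
In Theorem~\ref{thm:leo} we replace the maps by their conjugates of constant slope \cite{P}. A shift equivalence, applied coordinatewise, conjugates the natural extensions, so (c) implies (b). Clearly (b) implies (a) and (a$'$). It remains to derive (c) in situations (i) and (ii).

Let $t_0$ be a corner of $F$. For every $\theta$ as in Lemma~\ref{lem:transfer}, that lemma at $(t_0,t_0)$ shows that some $g^KG$ is locally symmetric about $\lambda\theta t_0$, and so has a corner there. The functions $g^KG$ have countably many corners altogether. If $\log s/\log\tilde s$ were irrational, every $\theta>0$ would occur. Hence $s^a=\tilde s^b$ for some $a,b\in\N$. Replacing $f$ and $g$ by $f^a$ and $g^b$ does not change $F$, $G$ or $\phi$. So we assume that $s=\tilde s$, and take $\theta=1$.

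Let $\Lambda_T=\{t\in\Lambda:|t|\le T\}$, and choose $T$ with $F(\Lambda_{T/s})=I$. By Lemma~\ref{lem:transfer} and compactness, there is $K$ such that $g^KG(\lambda t)=g^KG(\lambda t')$ whenever $t,t'\in\Lambda_T$ and $F(t)=F(t')$. Since $F\colon\Lambda_T\to I$ is a quotient map, there is a continuous $P\colon I\to\tilde I$ such that
\begin{equation}\label{eq:P}
PF(t)=g^KG(\lambda t)=G(\lambda s^Kt)\quad\text{for }t\in\Lambda_T.
\end{equation}
For $t\in\Lambda_{T/s}$ this gives $PfF(t)=PF(st)=gPF(t)$. Thus $Pf=gP$ on $I$, and therefore \eqref{eq:P} holds on all of $\Lambda$.

The same argument for $h^{-1}$, whose constant is $1/\lambda$, gives $Q\colon\tilde I\to I$ with $Qg=fQ$ and $QG(t)=F(s^Kt/\lambda)$. We can take the same $K$ for both. Then $QPF(t)=F(s^{2K}t)=f^{2K}F(t)$, so $QP=f^{2K}$. Similarly $PQ=g^{2K}$.
\end{proof}

\begin{corollary}\label{cor:entropy}
Let $f$ and $g$, of slopes $s$ and $\tilde s$, satisfy the equivalent conditions of Theorem~\ref{thm:ray} or Theorem~\ref{thm:leo}. Then $\log s/\log\tilde s$ is rational, and $\kappa(g)\log s=\kappa(f)\log\tilde s$.
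\end{corollary}
\begin{proof}
The proof above gives $a,b$ with $s^a=\tilde s^b$, and a shift equivalence between $f^a$ and $g^b$ by piecewise linear surjections $P,Q$ without constant pieces. Say $PQ=g^{bK}$. The maps $P$ and $Q$ induce mutually inverse bijections between the grand orbits of $f^a$ and those of $g^b$, which preserve the property of containing a periodic point.

Let $x$ be a turning point of $f^a$. Choose an interior point $y\in Q^{-1}(x)$ at which $Q$ is locally monotone. Then $y$ is a turning point of $Pf^aQ=g^{b(K+1)}$, and $P(x)=g^{bK}(y)$. So the grand orbit of $P(x)$ contains a turning point of $g^b$. By symmetry, $\kappa(f^a)=\kappa(g^b)$.

A grand orbit of $f$ without periodic points splits into $a$ grand orbits of $f^a$. If it contains a turning point $c$, then each of these contains a turning point of $f^a$, since for $0\le j<a$ the map $f^j$ passes through $c$ monotonically somewhere. Hence $\kappa(f^a)=a\kappa(f)$. So $a\kappa(f)=b\kappa(g)$, and also $a\log s=b\log\tilde s$.
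\end{proof}

Sometimes the local structure of $X_f$ forces condition (a$'$). A {\em folding point} is a point with no neighbourhood homeomorphic to the product of a zero-dimensional set and an open arc. For piecewise monotone leo maps, \cite[Corollary 3.8 and Theorem 5.1]{AC} identifies the folding points with the backward orbits in the $\omega$-limit set of $C\cup\partial I$.

\begin{corollary}
Let $f$ and $g$ be non-exceptional piecewise monotone leo maps. Suppose that the set of endpoints of $X_f$ is finite and non-empty, or that the set of its folding points is countable and non-empty. Then $X_f$ and $X_g$ are homeomorphic if and only if $f^a$ and $g^b$ are shift equivalent for some $a,b\in\N$.
\end{corollary}
\begin{proof}
The set of folding points is compact. If it is countable, its last non-empty Cantor--Bendixson derivative is finite. So in both cases $X_f$ contains a finite non-empty set which is defined in purely topological terms. This set is permuted by $\hat f$, and its image under a homeomorphism is permuted by $\hat g$. Hence every homeomorphism $X_f\to X_g$ satisfies (a$'$).
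\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:leo} fails for exceptional maps. By Watkins \cite{Wa}, the open piecewise linear maps of $[0,1]$ with $6$ and $12$ equal laps which fix $0$ have homeomorphic inverse limits. Each of these continua has exactly one endpoint, and it is fixed by the natural extension, so {\rm (a$'$)} holds. But $\log6/\log12$ is irrational, so no powers of the natural extensions have the same entropy.
\end{remark}

\end{document}
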